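\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\dd}{\mathfrak d}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Conductors and discriminants by adjunction]{The conductor-discriminant inequality for hyperelliptic curves: A proof by adjunction}
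\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a hyperelliptic curve of genus $g$ over a discretely valued field $K$ with perfect residue field $k$. The inequality $-\Art(C/K)\le\nu(\Delta_C)$ between its Artin conductor and its minimal discriminant was proved by Srinivasan when $\cha k>2g+1$, and by Obus and Srinivasan when $\cha k\ne2$. We give a shorter proof of both results. The valuation of the discriminant is the intersection number $B\cdot(B+\KK)$, where $B$ is the branch divisor and $\KK$ is a canonical divisor, and the effect of a blowup on this number is a one-line computation. A separate last section uses theorems of Saito and Lech to extend the inequality to residue characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof that the minimal discriminant of a hyperelliptic curve bounds its Artin conductor. Throughout, $R$ is a discrete valuation ring with valuation $\nu$, uniformizer $t$, fraction field $K$ and perfect residue field $k$. The curve $C/K$ is hyperelliptic of genus $g\ge1$, meaning a smooth projective geometrically integral double cover of $\P^1_K$. The \emph{Artin conductor} of a proper regular model $X$ of $C$ is defined by
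\[ -\Art(X)=\chi(X_{\overline k})-\chi(C_{\overline K})+\delta. \]
Here $\chi$ is the $\ell$-adic Euler characteristic with compact supports, and $\delta$ is the Swan conductor of $H^1(C_{\overline K},\Q_\ell)$, for any $\ell\neq\cha k$. We write $\Art(C/K)$ when $X$ is the minimal regular model.

Suppose that $\cha k\ne2$. Then $C$ has equations $y^2=f(x)$ with $f\in R[x]$ separable of degree $2g+1$ or $2g+2$. Let $\Delta_f$ be the discriminant of $f$ as a binary form of degree $2g+2$. The \emph{minimal discriminant} $\nu(\Delta_C)$ is the least value of $\nu(\Delta_f)$ over these equations.

\begin{thm}\label{Tmain}
If $\cha k\neq2$, then
\[ -\Art(C/K)\le\nu(\Delta_C). \]
\end{thm}

The case $\cha k>2g+1$ is the main theorem of Srinivasan \cite{Sri19}. The statement above is due to Obus and Srinivasan \cite{OS}.

\subsection{The difference between the two sides}
We deduce Theorem~\ref{Tmain} from an identity. On any regular model of $\P^1_K$, the \emph{branch divisor} is the sum of the prime divisors along which $f$ has odd order.

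\begin{thm}\label{Texact}
Let $R$ be complete, let $k$ be algebraically closed with $\cha k\ne2$, and suppose that $t^2\nmid f$. Starting from $\P^1_R$, blow up a singular point of the current branch divisor for as long as there is one. The process stops, and the normalization $X^f$ of the last surface in $K(C)$ is regular. If $m_1,\dots,m_N$ are the multiplicities of the branch divisors at the successive centers, and $e_j=2\lfloor m_j/2\rfloor$, then
\[ \nu(\Delta_f)=-\Art(X^f)+\sum_{j=1}^N(e_j-2)(e_j+1). \]
\end{thm}

Every $e_j$ is at least $2$, so the sum is nonnegative. It vanishes exactly when every $m_j\le3$, which is the criterion for equality found in \cite{OS}.

\begin{example}
For $f=x^{2g+2}-t$ we have $N=0$, and both invariants equal $2g+1$. Next let $f$ be monic of degree $2g+2$ with roots in $R$. Suppose that an even number $e\geq2$ of the roots have pairwise differences of valuation $1$, and that all other differences are units. Then $N=1$, $\nu(\Delta_f)=e(e-1)$ and $-\Art(X^f)=2$.
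\end{example}

\subsection{Earlier work on the inequality}
For elliptic curves equality holds, by the formula of Ogg and Saito \cite{Saito}. Liu \cite{Liu94} proved the inequality in genus $2$, and Srinivasan \cite{Sri15} proved it in any genus when the Weierstrass points are rational. The proof in \cite{Sri19} passes to equal characteristic. It then follows the Newton--Puiseux expansions of the roots through each blowup, using metric trees and Abhyankar's inversion formula.

The simplest earlier proof that we know is in \cite{OS}, where its central step is credited to a referee. It measures a branch divisor $B$ with normalization $\widetilde B$ by the length of $\O_{\widetilde B}/\O_B$. One lemma computes this length for a union of divisors. Another computes its change under strict transform, by means of an explicit composition series. Separate estimates for even and odd multiplicities then bound the number of vertical components along which $f$ has even order. Finally, the formula for the index of an order converts the length into a ``discriminant bonus'', with a correction when $t\mid f$.

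We keep the model $X^f$ and the Riemann--Hurwitz computation used in these papers. What we simplify is the comparison with the discriminant, where bilinearity of the intersection pairing and adjunction replace all the steps just listed. We also need no theorem on embedded resolution, since the same calculation shows that the blowups stop.

\subsection{Outline of the proof}
Let $Y$ be an iterated blowup of $\P^1_R$ with branch divisor $B$, and let $\KK$ be the divisor of the differential $df/f$ on $Y$. The integer $\dd(B)=B\cdot(B+\KK)$ has three properties.
\begin{enumerate}
\item On $\P^1_R$ it equals $\nu(\Delta_f)$.
\item Blowing up a singular point of $B$ lowers it by at least $2$.
\item If $B$ is regular after $N$ blowups, then $-\Art(X^f)=\dd(B)+2N$.
\end{enumerate}
These give $-\Art(X^f)\le\nu(\Delta_f)$. Section~\ref{Sconductor} computes the conductor, Section~\ref{Sdisc} computes $\dd(B)$, and Section~\ref{Sproof} finishes the proofs of Theorems~\ref{Tmain} and~\ref{Texact}.

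Section~\ref{Stwo} is a supplement, and the earlier sections do not depend on it. It uses a deep theorem of Saito to prove the following extension, which to our knowledge is new when $\cha k=2$ and $g\ge3$.

\begin{thm}\label{Ttwo}
Define $\nu(\Delta_C)$ using equations $y^2+Q(x)y=P(x)$, as in Section~\ref{Stwo}. Then $-\Art(C/K)\le\nu(\Delta_C)$ in every residue characteristic.
\end{thm}

\subsection{Related work}
For complex surfaces, $X^f$ is the canonical resolution of a double cover, whose invariants Horikawa \cite{Hor} computed by intersection theory. The number $B\cdot(B+\KK)$ enters Xiao's singularity indices of hyperelliptic fibrations \cite{Xiao}. Our proof carries this classical calculation over to a discrete valuation ring, where the choice of $df/f$ makes the intersection number well defined. Obus, Srinivasan and Stewart \cite{OSS} extend the method of \cite{OS} to tame cyclic covers. In \cite[\S2]{OSS} they split $\nu(\Delta_f)$ into horizontal, mixed and vertical terms, as in Lemma~\ref{Lbase} below. They also announce work using this splitting to define discriminants of branch divisors on other regular surfaces.

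The expression $12p_g+Z^2$ in Section~\ref{Stwo} comes from Laufer's formula for Milnor numbers, and its arithmetic version is due to Eriksson \cite{Eri}. For complex singularities, bounds related to Lemma~\ref{Llech} were proved by Tomari \cite{Tom} and by Koll\'ar and N\'emethi \cite{KN}.

\subsection{Notation}\label{Snotation}
Passing to the completion of the strict henselization of $R$ preserves the minimal regular model \cite[\S9.3]{Liu02} and its Artin conductor, and can only lower $\nu(\Delta_C)$. So from now on $R$ is complete and $k$ is algebraically closed. A subscript $s$ denotes the special fiber.

In Sections~\ref{Sconductor}--\ref{Sproof} we assume $\cha k\ne2$, put $n=2g+2$, and fix an equation $y^2=f(x)$ with $t^2\nmid f$. A minimal equation has this property, since otherwise $f/t^2$ would have smaller discriminant. As $k$ is infinite, after a substitution in $\mathrm{SL}_2(R)$ no root of the binary form specializes to $\infty$. This changes neither $\Delta_f$ nor the branch divisors. Thus we may assume
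\[ f=cf_0,\qquad b:=\nu(c)\in\{0,1\},\qquad f_0\in R[x]\text{ monic and separable of degree }n. \]
Write $K[x]/(f)=K_1\times\dots\times K_r$ as a product of fields. Let $n_i=[K_i:K]$, and let $d_i$ be the valuation of the discriminant of $K_i/K$.

The letter $Y$ denotes a surface obtained from $\P^1_R$ by finitely many blowups of closed points, and $B_Y$ is its branch divisor. Every vertical prime divisor of $Y$ is isomorphic to $\P^1_k$. Every horizontal one is the spectrum of a local domain, finite and free over $R$. The divisor $B_Y$ has $r$ horizontal components, with function fields $K_1,\dots,K_r$.

\section{The Artin conductor of a double cover}\label{Sconductor}
Both statements of this section appear in \cite[\S2]{OS}, the first following \cite{DDMM}. We include their proofs. In the tame setting of \cite{Sri19}, both sides of the first one are zero.

\begin{lemma}\label{Lswan}
We have $\delta=\sum_i(d_i-n_i+1)$.
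\end{lemma}
\begin{proof}
Both sides vanish if $\cha k=0$, so let $\cha k=p>2$. The Swan conductor of a representation $V$ is $\int_0^\infty\codim V^{G^u}\,du$, where the ramification groups $G^u$ are pro-$p$ for $u>0$. Since $\delta$ is independent of $\ell$ \cite[Exp.~IX, \S4]{SGA7}, we take $\ell=2$. Each such $G^u$ acts on $T=H^1(C_{\overline K},\Z_2)$ through a finite group of odd order. So its invariants have the same codimension in $T\otimes\Q_2$ as in $T/2T$.

Now $T/2T$ is the $2$-torsion of the Jacobian, which is the group of even sets of roots of $f$ modulo complementation. It differs from the permutation module $\F_2^n$ by two trivial composition factors. Hence the codimension is $n$ minus the number of $G^u$-orbits of roots, and $\delta$ is the Swan conductor of the permutation representation on the roots. That representation has Artin conductor $\sum d_i$ by \cite[VI, \S2, Corollary to Proposition~4]{Serre}, and the tame part is $n-r$.
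\end{proof}

\begin{prop}\label{Pconductor}
Suppose that $Y$ is obtained by $N$ blowups, and that $B_Y$ is regular with $v$ vertical components. Then the normalization $X$ of $Y$ in $K(C)$ is regular, and
\[ -\Art(X)=2N-2v+\sum_i d_i. \]
\end{prop}
\begin{proof}
Locally on $Y$, the function $f$ is a square times an equation $h$ of $B_Y$. The cover $z^2=h$ is \'etale away from $B_Y$. At a point of $B_Y$, the element $h$ is part of a regular system of parameters, and replacing $h$ by $z$ gives one at the unique point above. So this cover is regular, and is therefore $X$.

Each blowup replaces a point by $\P^1_k$, so $\chi(Y_s)=N+2$. The components of $B_Y$ are disjoint, so $\chi(B_Y\cap Y_s)=r+2v$. The map $X_s\to Y_s$ is an isomorphism of reduced schemes over $B_Y\cap Y_s$, and is \'etale of degree $2$ elsewhere. Since $\cha k\ne2$, the Riemann--Hurwitz formula gives
\[ \chi(X_s)=2(N+2)-(r+2v). \]
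Subtract $\chi(C_{\overline K})=4-n$ and add $\delta=\sum d_i-n+r$.
\end{proof}

\section{The discriminant as an intersection number}\label{Sdisc}

\subsection{Setup}
Two divisors on $Y$ with no common horizontal component have an intersection number, which is symmetric and bilinear \cite[\S9.1]{Liu02}. For distinct prime divisors it is the length of their intersection. For a prime divisor $\Gamma$ we have
\begin{equation}\label{Eint}
\Gamma\cdot D=\begin{cases}\deg\O_Y(D)|_\Gamma&\text{if $\Gamma$ is vertical,}\\
\nu\bigl(\mathrm{Norm}_{K(\Gamma)/K}(q|_\Gamma)\bigr)&\text{if $\Gamma$ is horizontal,}\end{cases}
\end{equation}
where $q$ is an equation of $D$ at the closed point of $\Gamma$. If $\pi\colon Y'\to Y$ is the blowup of a closed point, with exceptional curve $E$, then
\begin{equation}\label{Eblow}
E\cdot E=-1,\qquad E\cdot\pi^*D=0,\qquad\pi^*D'\cdot\pi^*D=D'\cdot D.
\end{equation}
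The last formula holds for horizontal divisors too: \eqref{Eint} is unchanged when $\Gamma$ is replaced by its strict transform and $D$ by $\pi^*D$.

Let $\KK_Y$ be the divisor of $df/f$, viewed as a rational section of the relative canonical sheaf $\omega_{Y/R}$. The adjunction formula \cite[Theorem~9.1.37]{Liu02} gives
\begin{equation}\label{Evert}
\Gamma\cdot(\Gamma+\KK_Y)=-2\qquad\text{for every vertical prime divisor }\Gamma.
\end{equation}
Since $\KK_{Y'}$ and $\pi^*\KK_Y$ agree away from $E$, taking $\Gamma=E$ shows that $\KK_{Y'}=\pi^*\KK_Y+E$.

The differential $df/f$ has a simple pole at each root of $f$. So every horizontal component of $B_Y$ has coefficient $-1$ in $\KK_Y$, and the following intersection number is defined.

\begin{defn}
If $B$ is a sum of distinct components of $B_Y$, its \emph{discriminant} is
\[ \dd(B):=B\cdot(B+\KK_Y). \]
\end{defn}

\subsection{The base case}
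\begin{lemma}\label{Lbase}
If $Y=\P^1_R$, then $\dd(B_Y)=\nu(\Delta_f)$.
\end{lemma}
\begin{proof}
Since $n$ is even, $B_Y=H+bY_s$, where $H\subset\mathbb A^1_R$ is the divisor $f_0=0$. On $\mathbb A^1_R$ the form $dx$ generates $\omega_{Y/R}$, so $H+\KK_Y$ has equation $f_0'$ there. By \eqref{Eint},
\[ H\cdot(H+\KK_Y)=\nu\Bigl(\prod_{f_0(\alpha)=0}f_0'(\alpha)\Bigr)=\nu(\Delta_{f_0}). \]
Also $Y_s\cdot H=n$, $Y_s\cdot Y_s=0$ and $Y_s\cdot\KK_Y=-2$. Hence $\dd(B_Y)=\nu(\Delta_{f_0})+b(2n-2)$, which is the valuation of $\Delta_f=c^{2n-2}\Delta_{f_0}$.
\end{proof}

\subsection{Change in discriminant under a blowup}
\begin{lemma}\label{Lblowup}
Let $\pi\colon Y'\to Y$ be the blowup of a closed point at which $B_Y$ has multiplicity $m$, and put $e=2\lfloor m/2\rfloor$. Then $\dd(B_{Y'})=\dd(B_Y)-e(e-1)$.
\end{lemma}
\begin{proof}
The divisor $B_{Y'}$ is obtained by reducing the coefficients of $\pi^*B_Y$ modulo $2$, so $B_{Y'}=\pi^*B_Y-eE$. By \eqref{Eblow},
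\[ \dd(B_{Y'})=\bigl(\pi^*B_Y-eE\bigr)\cdot\bigl(\pi^*(B_Y+\KK_Y)-(e-1)E\bigr)=\dd(B_Y)-e(e-1).\qedhere \]
\end{proof}

\subsection{Adjunction for a horizontal component}
\begin{lemma}\label{Lhor}
Let $\Gamma=\Spec A$ be the component of $B_Y$ with function field $K_i$. Then $\dd(\Gamma)\ge0$, and $\dd(\Gamma)=d_i$ if $\Gamma$ is regular.
\end{lemma}
\begin{proof}
Work near the closed point of $\Gamma$. Being regular, $Y$ is cut out in some $\mathbb A^{a+1}_R$ by $a$ equations $F_1,\dots,F_a$, and $\Gamma$ is cut out by one more equation $h$. Let $J$ be the Jacobian determinant of $(F_1,\dots,F_a,h)$. By the definition of $\omega_{Y/R}$ \cite[\S6.4]{Liu02}, this presentation gives a local generator $\theta$ with $dh=J\theta$.

The function $u=f/h$ is a unit at the generic point of $\Gamma$, and
\[ h\,\frac{df}f=dh+h\,\frac{du}u. \]
So the equation $(h\,df/f)/\theta$ of $\Gamma+\KK_Y$ restricts to $J$ on $\Gamma$, and $\dd(\Gamma)=\length(A/JA)\ge0$.

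If $\Gamma$ is regular, then $A$ is the valuation ring of $K_i$. The Jacobian matrix is a square presentation matrix of $\Omega_{A/R}$, so $\length(A/JA)=\length\Omega_{A/R}$. This is the exponent of the different, which equals $d_i$ since the residue degree is $1$ \cite[III, \S\S3, 7]{Serre}.
\end{proof}

\section{Proof of the inequality}\label{Sproof}

\begin{proof}[Proof of Theorem~\ref{Texact}]
Suppose that $B=B_Y$ has $v$ vertical components and $w$ connected components. By bilinearity and \eqref{Evert},
\begin{equation}\label{Eexpand}
\dd(B)=-2v+\sum_{\Gamma\text{ horizontal}}\dd(\Gamma)+2\sum_{\{\Gamma,\Gamma'\}}\Gamma\cdot\Gamma',
\end{equation}
where the last sum is over unordered pairs of distinct components of $B$.

We first show that the process stops. All summands in the two sums are nonnegative, and at least $r+v-w$ pairs of components meet. Hence
\[ \bigl(\dd(B)+2v,\ \dd(B)+2w\bigr) \]
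is a pair of nonnegative integers. Blowing up a point of multiplicity $m\ge2$ lowers $\dd(B)$ by at least $2$, by Lemma~\ref{Lblowup}. If $m$ is even, then $v$ is unchanged, so the first entry drops. If $m$ is odd, the new branch locus is the full preimage of the old one, so $v$ rises by $1$ and $w$ is unchanged. Then the first entry does not rise and the second drops. The pair therefore decreases lexicographically at every step.

On the last surface $Y$ the branch divisor is regular, so its components are regular and disjoint. By \eqref{Eexpand} and Lemma~\ref{Lhor}, $\dd(B_Y)=-2v+\sum d_i$. Proposition~\ref{Pconductor} shows that $X^f$ is regular, and with Lemmas~\ref{Lbase} and~\ref{Lblowup} it gives
\[ -\Art(X^f)=\dd(B_Y)+2N=\nu(\Delta_f)-\sum_{j=1}^N\bigl(e_j(e_j-1)-2\bigr). \]
Finally, $e(e-1)-2=(e-2)(e+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Make the reductions of Section~\ref{Snotation}, with $y^2=f(x)$ a minimal equation. Every proper regular model $X$ of $C$ is obtained from the minimal one by blowing up closed points \cite[\S\S9.2, 9.3]{Liu02}. Each blowup raises the Euler characteristic of the special fiber by $1$, so
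\begin{equation}\label{Emin}
-\Art(C/K)\le-\Art(X).
\end{equation}
Take $X=X^f$. Theorem~\ref{Texact} gives $-\Art(X^f)\le\nu(\Delta_f)=\nu(\Delta_C)$.
\end{proof}

\section{Supplement: arbitrary residue characteristic}\label{Stwo}

\subsection{Setup}
We now allow any characteristic for $k$. Consider equations $y^2+Q(x)y=P(x)$ for $C$ with $P,Q\in R[x]$, $\deg P\le2g+2$ and $\deg Q\le g+1$. Each defines a finite flat double cover $W\to\P^1_R$. We recall the following from \cite{Liu96}. The discriminant
\[ \Delta=2^{-4(g+1)}\disc_{2g+2}(4P+Q^2) \]
is a polynomial over $\Z$ in the coefficients of $P$ and $Q$. Over any field, it is nonzero exactly when the double cover is smooth. The least value of $\nu(\Delta)$ is $\nu(\Delta_C)$, which agrees with the earlier definition when $\cha k\ne2$. Fix a minimal equation. Then $W$ is normal, as otherwise its normalization would be given by an equation of smaller discriminant.

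Let $\rho\colon X\to W$ be the minimal resolution of singularities \cite[\S\S8.3, 9.3]{Liu02}. Define an integer $p_g$ and a divisor $Z$ supported on the exceptional curves by
\[ p_g=\length R^1\rho_*\O_X,\qquad\omega_{X/R}=\rho^*\omega_{W/R}(-Z). \]
By minimality $Z\cdot E\le0$ for every exceptional curve $E$. So $Z\ge0$, because the intersection form on these curves is negative definite. Writing $h^i$ for the length of $H^i$, adjunction gives
\begin{equation}\label{Echi}
h^0(\O_{jZ})-h^1(\O_{jZ})=-\tfrac12\,jZ\cdot(jZ-Z)=-\tbinom j2Z^2\qquad(j\ge1).
\end{equation}

For a proper flat family of local complete intersection curves, let $\lambda_j$ be the determinant of the cohomology of $\omega^{\otimes j}$. It is a line bundle on the base, and it commutes with base change. For smooth families of geometrically connected curves, Mumford and Deligne constructed a generator $\mu$ of $\lambda_1^{13}\otimes\lambda_2^{-1}$, compatible with base change up to sign (see \cite{Saito}). For $V=X$ or $W$, let $\ord_V\mu$ be the order of the element $\mu$ attached to $C$, relative to the lattice $\lambda_1(V)^{13}\otimes\lambda_2(V)^{-1}$. We use two published theorems.
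\begin{itemize}
\item (Saito \cite[Theorem~1]{Saito}.) For every proper regular model $X$, $\ord_X\mu=-\Art(X)$.
\item (Lech \cite[Theorem~3]{Lech}.) If $(A,\m)$ is a Noetherian local ring of dimension $d$ and $I$ is $\m$-primary, the Hilbert--Samuel multiplicities satisfy $e(I)\le d!\,e(\m)\length(A/I)$.
\end{itemize}

\subsection{The difference and its sign}
\begin{lemma}[{cf.\ \cite{Eri}}]\label{Llaufer}
We have $\nu(\Delta)=-\Art(X)+12p_g+Z^2$.
\end{lemma}
\begin{proof}
Consider the universal equation, over the polynomial ring $\Lambda$ over $\Z$ in the coefficients of $P$ and $Q$. The element $\Delta$ is irreducible over $\Q$, being the discriminant of a generic binary form after a change of variables. No prime number divides it, because smooth hyperelliptic curves of genus $g$ exist in every characteristic. So $\Delta$ is irreducible in $\Lambda$. The line bundle $\lambda_1^{13}\otimes\lambda_2^{-1}$ is trivial over the factorial ring $\Lambda$, and in a trivialization $\mu$ is a unit of $\Lambda[1/\Delta]$. Thus $\mu=\pm\Delta^a$ for some integer $a$. For $y^2=x^{2g+2}-t$ over $\mathbb C[[t]]$ the double cover is regular and $-\Art=\nu(\Delta)=2g+1$, so Saito's theorem forces $a=1$. By base change, $\ord_W\mu=\nu(\Delta)$.

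Since $W$ is normal, the cone of $\omega_W^{\otimes j}\to R\rho_*\rho^*\omega_W^{\otimes j}$ is a sheaf of length $p_g$ in degree $1$. The cokernel of $\omega_X^{\otimes j}\to\rho^*\omega_W^{\otimes j}$ is isomorphic to $\O_{jZ}$. Taking determinants of cohomology and using \eqref{Echi}, we get
\[ \lambda_1(X)=t^{p_g}\lambda_1(W),\qquad\lambda_2(X)=t^{p_g-Z^2}\lambda_2(W). \]
Hence $\ord_W\mu-\ord_X\mu=13p_g-(p_g-Z^2)$, and Saito's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{Llech}
We have $-Z^2\le4p_g$.
\end{lemma}
\begin{proof}
Both sides are sums over the singular points of $W$. So we replace $W$ by the spectrum of the local ring $(A,\m)$ at one of them, and we may assume $Z\ne0$. As $W$ is a double cover of a regular scheme, $e(\m)\le2$. Let $I$ be the kernel of $A\to H^0(\O_Z)$. By \eqref{Echi} and the surjection $R^1\rho_*\O_X\to H^1(\O_Z)$,
\[ \length(A/I)\le h^0(\O_Z)=h^1(\O_Z)\le p_g. \]
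Lech's inequality now gives $e(I)\le4p_g$.

Since $k$ is infinite and $A$ is Cohen--Macaulay, $I$ contains a system of parameters $\phi,\psi$ with $e(I)=\length A/(\phi,\psi)$. On $X$ write $\divi(\phi)=D+Z'$, where $Z'\ge Z$ is the exceptional part. The divisor $\divi(\psi)-Z$ is effective and has no component in common with $D$. By the projection formula,
\[ e(I)=D\cdot\divi(\psi)\ \ge\ D\cdot Z=-Z'\cdot Z\ \ge\ -Z^2. \]
The last step uses $Z'\ge Z$ and $Z\cdot E\le0$ for exceptional $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttwo}]
Lemmas~\ref{Llaufer} and~\ref{Llech} give $\nu(\Delta_C)\ge-\Art(X)+8p_g$. Now apply \eqref{Emin}, whose proof is valid in every characteristic.
\end{proof}

\end{document}
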